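\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_3}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\w}{\mathbf w}
\newcommand{\Lalg}{L^{(\mathrm{alg})}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Sharp $3$-adic divisibility of central $L$-values]{Sharp $3$-adic divisibility of central $L$-values of twists of the Fermat elliptic curve}
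\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a cube-free integer prime to $3$, with $r$ prime factors inert and $s$ split in $\Q(\sqrt{-3})$. Kezuka gave a lower bound, in terms of $r+s$, for the $3$-adic valuation of the algebraic central $L$-value of $x^3+y^3=N$. We show that this bound, increased by one when $r=0$, is optimal for every pair $(r,s)$. Unless $r=0$ and $s\le2$, we find the exact proportion of $N$ which attain it. For $j\le(r+s-3)/2$, we find the proportion for which it is exceeded by $2j$, with an error of at most $6\cdot3^{-r-s}$. When the number of prime factors is not fixed, we obtain the complete distribution of the valuation, both for all $N$ and for products of split primes. The two laws are different.
\end{abstract}
\maketitle

\section{Introduction and main results}

The elliptic curves
$$C_N: x^3+y^3=N$$
govern which integers are sums of two rational cubes, and they have long been a testing ground for the conjecture of Birch and Swinnerton-Dyer. They have complex multiplication by the ring of integers $\OO$ of $K=\Q(\sqrt{-3})$. The prime $3$ is special for them, since it ramifies in $K$ and is also the degree of the twist.

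Throughout, $N>2$ is cube-free and prime to $3$. We put $\Lalg(C_N,1)=L(C_N,1)/\Omega_N$, where $\Omega_N$ is the real N\'eron period. Let $r$ and $s$ be the numbers of distinct prime factors of $N$ which are inert and split in $K$, and let $k=r+s$. Put $t=1$ if $N\equiv\pm1\bmod9$, and $t=0$ otherwise. Kezuka \cite[Theorem 1.3]{K1} proved that
\begin{equation}\label{kez}
\ord_3\Lalg(C_N,1)\ge\begin{cases}k&\text{if }r=0,\\ k-1&\text{if }r\ge1,\end{cases}
\end{equation}
and she treated $N$ divisible by $3$ in \cite{K2}.

Burungale and Flach \cite[Corollary 2]{BF} have since proved the Birch--Swinnerton-Dyer formula for all CM curves over $\Q$ with non-zero central value. With the Tamagawa numbers of \cite[Lemma A.1]{K1}, it gives
\begin{equation}\label{bsd}
\ord_3\Lalg(C_N,1)=s+t+\ord_3\#\Sha(C_N/\Q)\qquad\text{if }L(C_N,1)\ne0.
\end{equation}
The root number of $C_N$ is $(-1)^{r-t-1}$ \cite[Proposition A.2]{K1}. Let $\mathcal N$ be the set of $N$ for which it is $+1$. For $N\in\mathcal N$, formula \eqref{bsd} and a descent (Lemma \ref{pair}) show that
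\begin{equation}\label{excess}
\ord_3\Lalg(C_N,1)=2e(N)+\begin{cases}k+1&\text{if }r=0,\\ k-1&\text{if }r\ge1,\end{cases}
\qquad e(N)\in\{0,1,2,\dots,\infty\}.
\end{equation}
The gain of one for $r=0$ is already implicit in \cite[Corollary 1.7]{K1}. What remains open is whether $e(N)=0$ occurs for given $r$ and $s$, and how $e(N)$ is distributed. These are the questions we study.

On $\mathcal N$, the value of $t$ is determined by the parity of $r$. Put
$$\alpha=\max(k-1,s+t),\qquad\beta=\min(k-1,s+t),\qquad h=(\alpha-\beta)/2.$$
Thus $\alpha=k+1$ and $h=1$ if $r=0$, while $\alpha=k-1$ and $h=\lfloor(r-1)/2\rfloor$ if $r\ge1$. Write $q=1/3$ and $(x)_n=\prod_{i=1}^n(1-x^i)$. Among the $N\le H$ in $\mathcal N$ with given $r$ and $s$, let $P_{r,s}(j;H)$ be the proportion with $e(N)=j$.

\begin{thm}\label{m1}
Let $k\ge1$ and $(r,s)\ne(0,1),(0,2)$. Then
$$\lim_{H\to\infty}P_{r,s}(0;H)=\frac{(q)_\alpha}{(q^2)_h}>0.56.$$
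\end{thm}

In the two excluded cases, the values for $N=19^2$ and $N=19^2\cdot37^2$ in \cite[Appendix B]{K1} have $e(N)=0$. Hence, \emph{for every pair $(r,s)$, the least value of $\ord_3\Lalg(C_N,1)$ is exactly $k+1$ if $r=0$, and $k-1$ otherwise.}

To describe the higher valuations, define $\delta_j(r,s)$ as the coefficient of $T^j$ in
\begin{equation}\label{Z}
Z_{\alpha,\beta}(T)=\frac{(q)_\alpha\,(q)_\beta}{\prod_{i=1}^{\beta+h}(1-q^{2i-1}T)}
\sum_{0\le n\le\beta/2}\frac{q^{2n(n+h)}\,T^n}{(q)_{\beta-2n}\,(q^2)_n\,(q^2)_{n+h}}.
\end{equation}

\begin{thm}\label{m2}
Let $0\le j\le(k-3)/2$. Then
$$\limsup_{H\to\infty}\,\bigl|P_{r,s}(j;H)-\delta_j(r,s)\bigr|\le6\cdot3^{-k},$$
and $e(N)=j$ for a positive proportion of $N$. If $s=0$ and $r$ is odd, then $P_{r,s}(j;H)$ tends to $\delta_j(r,s)$.
\end{thm}

When $k$ is not fixed, we obtain the complete distribution in both cases of \eqref{kez}.

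\begin{thm}\label{m3}
Let $j\ge0$.
\begin{enumerate}
\item The relative natural density of $\{e(N)=j\}$ in $\mathcal N$ is
$$\frac{q^j}{(q^2)_j}\prod_{i\ge1}(1-q^{2i-1}).$$
\item Its relative natural density among the products of split primes in $\mathcal N$ is the coefficient of $T^j$ in
$$\frac{(q)_\infty}{\prod_{i\ge1}(1-q^{2i-1}T)}\sum_{n\ge0}\frac{q^{2n(n+1)}\,T^n}{(q^2)_n\,(q^2)_{n+1}}.$$
\end{enumerate}
In each case the densities sum to $1$.
\end{thm}

The law in (1) is the one predicted by Delaunay \cite{De} for $\frac12\ord_3\#\Sha$ in rank zero; see also \cite{BKLPR}.

\begin{remark}
We do not prove that $P_{r,s}(j;H)\to\delta_j(r,s)$ for all $r$, $s$ and $j$. We control the $m$-th Cassels--Tate pairing by varying $m+2$ of the primes dividing $N$. This explains the restriction on $j$. The error in Theorem \ref{m2} is the probability of certain degenerate patterns of cubic residue symbols.
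\end{remark}

The closest earlier result is due to Koymans and Smith \cite{KS}, who found the distribution of the $3$-Selmer group as $N$ runs over all integers. With \eqref{bsd}, their theorem gives the density $0.639\ldots$ of equality in that family, which corresponds to $j=0$ in Theorem \ref{m3}(1). It does not give the densities for $j\ge1$, and it says nothing about the sets of density zero in our other statements. Exact $3$-Selmer ranks under special hypotheses appear in \cite{K2}, and rank two twists with prescribed $\Sha[3^\infty]$ are constructed in \cite{WZ}. Densities with a fixed number of prime factors were studied for class groups by Gerth \cite{Ge}.

Our proof uses Smith's idea \cite{Sm} of taking differences of Cassels--Tate pairings over a product of sets of primes. We express all the pairings through one matrix, whose entries are built from arithmetic Milnor invariants in the sense of Morishita \cite{Mo}. Xu \cite{Xu} uses a matrix of the same kind for special twists over $K$, with prescribed residue symbols and varying exponents. The doubling of terms in \eqref{tree} below also has a counterpart there. The main new step is Lemma \ref{rec}, a reciprocity law for the Milnor invariants which holds up to terms of lower order and needs no vanishing hypothesis. After it, the Cauchy--Schwarz inequality reduces the problem to Chebotarev's theorem in fields of bounded degree.

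\section{The $3$-descent}

Let $\omega=(-1+\sqrt{-3})/2$, $\lambda=\sqrt{-3}$ and $\OO_\lambda=\Z_3[\omega]$. We identify $\mu_3$ with $\F$ by $\psi(a)=\omega^a$. Fix $N\in\mathcal N$. Let $\Sel$ be the $3^\infty$-Selmer group of $C_N/K$, and put
$$V_m=(\lambda^{m-1}\Sel)[\lambda].$$
Complex conjugation acts on $\Sel$ and anticommutes with $\lambda$. Let $a_m$ and $b_m$ be the dimensions of its eigenspaces $V_m^+$ and $V_m^-$.

Since $C_N[\lambda]\simeq\mu_3$, the $\lambda$-Selmer group $\V$ is a subgroup of $K^\times/K^{\times3}$. The torsion points give the class of $N$, and $V_1=\V/\langle N\rangle$. The local condition $L_v\subset K_v^\times/K_v^{\times3}$ is its own annihilator under the Hilbert symbol. It is the unramified subgroup for $v\nmid3N$, and $\langle N\rangle$ for $v\mid N$. The eigenspaces of $\V$ are the Selmer groups of the two $3$-isogenies over $\Q$, and a theorem of Satg\'e \cite[Proposition 2.8]{Sa} gives
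\begin{equation}\label{satge}
a_1-b_1=r-t-1=\pm2h.
\end{equation}

For each split $p\mid N$, choose a prime $\pi_p\equiv1\bmod3$ of $\OO$ above $p$. Regard $\F^k$ as the group of cube classes generated by the prime factors of $N$. For $v\in\F^k$, define $A_p(v)\in\F$ as the cubic residue symbol of $vN^{-a}$ at $\pi_p$, where $a$ is chosen to make this class a unit at $p$. If $t=1$, also let $A_3(v)$ be the class of $v$ in $(\Z/9\Z)^\times/\pm1\simeq\F$. These are the rows of a map
$$A:\F^k/\langle N\rangle\longrightarrow\F^{s+t}.$$
The row $A_p$ is determined freely by its entries $(p'/\pi_p)_3$ for $p'\ne p$.

\begin{lem}\label{first}
We have $V_1^+=\ker A$. The space $V_1^-$ is isomorphic to the space of linear relations among the rows of $A$, in such a way that $A_p$ has coefficient $\ord_{\pi_p}w$ in the relation attached to $w$.
\end{lem}

\begin{proof}
Let $S$ be the set of primes of $K$ dividing $3N$. Poitou--Tate duality gives the exact sequence
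$$0\to\V\to\OO_S^\times/\OO_S^{\times3}\to\bigoplus_{v\in S}(K_v^\times/K_v^{\times3})/L_v\to\V^\vee\to0.$$
Take invariants under conjugation. The second term becomes $\langle3\rangle\oplus\F^k$, and the last becomes dual to $V_1^-$. To the third term, an inert prime contributes nothing, a split prime contributes $\F$, and $\lambda$ contributes $(\Q_3^\times/\Q_3^{\times3})/L_\lambda^+$. Comparison with \eqref{satge} gives $\dim L_\lambda^+=1-t$. As $N\in L_\lambda^+$, this space consists of the unit classes when $t=0$. Cancelling the generator $3$ against the $3$-adic valuation leaves the map $A$. The last assertion follows from the formula for the tame symbol.
\end{proof}

For $v,w\in V_m$, choose $v'\in\Sel$ with $\lambda^{m-1}v'=v$. Let $\langle v,w\rangle_m\in\F$ be the Cassels--Tate pairing of $v'$ and $w$.

\begin{lem}\label{pair}
This pairing is well defined, has kernel $V_{m+1}$, and satisfies
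\begin{equation}\label{sym}
\langle w,v\rangle_m=(-1)^m\langle v,w\rangle_m,\qquad\langle\bar v,\bar w\rangle_m=(-1)^{m-1}\langle v,w\rangle_m.
\end{equation}
Moreover, \eqref{excess} holds with
\begin{equation}\label{esum}
4e(N)=\sum_{m\ge1}(a_m+b_m)-2h=2\min(a_1,b_1)+\sum_{m\ge2}(a_m+b_m).
\end{equation}
\end{lem}

\begin{proof}
The Cassels--Tate pairing is alternating and invariant under conjugation, and the adjoint of $\lambda$ is $-\lambda$. This shows that $\langle\,,\rangle_m$ is well defined and gives \eqref{sym}. The kernel of the Cassels--Tate pairing is the maximal divisible subgroup. So the annihilator of $V_m$ is $\lambda\Sel+\Sel[\lambda^{m-1}]$, and $\langle\,,\rangle_m$ has kernel $V_{m+1}$.

The group $\Sel$ is finite if and only if $L(C_N,1)\ne0$, by the theorem of Rubin \cite{Ru} and its converse, proved for all primes by Burungale and Tian \cite{BT}. Suppose it is finite, of order $3^\ell$, so that $\ell=\sum(a_m+b_m)$. The map $\lambda:\Sel^+\to\Sel^-$ has kernel $V_1^+$ and cokernel dual to $V_1^-$. Hence $\Sel^+=\Sha(C_N/\Q)[3^\infty]$ has order $3^{(\ell+r-t-1)/2}$. Now \eqref{bsd} gives \eqref{excess} with \eqref{esum}. Since this order is a square and $r-t-1$ is even, $e(N)$ is an integer.
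\end{proof}

By \eqref{sym}, for odd $m$ the pairing consists of an alternating form on each of $V_m^\pm$. For even $m$ it consists of a pairing between $V_m^+$ and $V_m^-$. In particular, $a_m+b_m$ is always even.

\section{Boxes and the Selmer matrix}

Let $H$ be large, $\LL=\log\log H$ and $H_0=\exp(e^{\sqrt\LL})$. A quantity is \emph{negligible} if it is $O(\exp(-\LL^3))$. Implied constants may depend on a fixed bound for the level $m$.

Cut $(H_0,\infty)$ into intervals whose endpoints have ratio $1+\LL^{-2}$. A \emph{slot} is the set of primes $\pi\equiv1\bmod3$ of $\OO$ which have a given type (split or inert), lie in a given class modulo $9$, and lie above a rational prime in a given interval. We consider only non-empty slots. A slot $X_i$ whose interval begins at $H_i\le H$ has $\gg H_i(\log H)^{-2}$ elements. It \emph{dominates} a number $z$ if $\log H_i\ge e^{\sqrt\LL}\log z$, and it dominates $X_j$ if it dominates $H_j$.

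A \emph{box} is a product $X=\prod X_i$ of slots with distinct intervals, together with an integer $N_0$ whose prime factors are at most $H_0$. For $x\in X$, let $p_i$ be the rational prime below $x_i$. Put $N(x)=N_0\prod p_i$, and take $\pi_{p_i}=x_i$ in split slots. We require that $N(x)\in\mathcal N$, that $N(x)\le H$, and that $k\le2\LL$.

\begin{lem}\label{cheb}
Let $L\supset K(\sqrt[3]\omega,\sqrt[3]3)$ be Galois over $\Q$, with $[L:K]$ a bounded power of $3$. Suppose $L$ is ramified at $O(\LL)$ primes, all of size $O(z)$, and that $X_i$ dominates $z\ge H_0$. Then the Frobenius classes of the elements of $X_i$ are equidistributed among those allowed by its type and congruence class, with error $O(\exp(-\LL^4))$. For a split slot we take the Frobenius of $\pi$ in $\Gal(L/K)$, and for an inert slot that of $p$ in $\Gal(L/\Q)$.
\end{lem}

\begin{proof}
The field $K(\sqrt[3]\omega,\sqrt[3]3)$ is the ray class field modulo $9$, and the discriminant of $L$ satisfies $\log D_L\ll\LL\log z$. By Stark \cite{St}, an exceptional zero of $\zeta_L$ is a zero of the zeta function of a quadratic subfield. The only such subfield is $K$, so there is no exceptional zero. By \cite[Theorem 1.1]{TZ}, Chebotarev's theorem up to $y\ge D_L^{O(1)}$ then has relative error $O(e^{-c\log y/\log D_L}+e^{-c\sqrt{\log y}})$. Apply this at both ends of the interval.
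\end{proof}

Consider a product $\Theta(x)=\prod(p'/\pi_p)_3^{n(p',p)}$ over distinct primes $p,p'\mid N(x)$ with $p$ split. The exponents lie in $\F$ and depend only on the slots, or prime factors of $N_0$, concerned. Two of these are \emph{linked} if a symbol involving both has non-zero exponent.

\begin{lem}\label{symbols}
The mean of $\Theta$ over $X$ is negligible if two slots are linked, or if a slot dominating $H_0$ is linked to a prime factor of $N_0$.
\end{lem}

\begin{proof}
Suppose that $X_i$ is linked to $p'$. As a function of $x_i$, the factor involving $p_i$ and $p'$ is a non-trivial cubic character modulo $p'$. It is a character on $\OO$ if $X_i$ is split, and on $\Z$ otherwise. This follows from cubic reciprocity; when both primes split, the factor is
\begin{equation}\label{link}
(p'/x_i)_3^a\,(p_i/\pi_{p'})_3^b=(x_i/\pi_{p'})_3^{a+b}\,(x_i/\bar\pi_{p'})_3^{a-b}.
\end{equation}
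If $X_i$ dominates $H_0$ and is linked only to factors of $N_0$, Lemma \ref{cheb} applies.

Now suppose that two slots are linked, with intervals beginning at $P\le Q$. Freezing the other variables leaves a sum $S=\sum_{x,y}\eta(x)\eta'(y)\theta_x(y)$, where $|\eta|,|\eta'|\le1$ and $x$ runs over the smaller slot. Here $\theta_x$ is a non-trivial character modulo the rational prime below $x$. A product of six values of $y$ lies in a ball of $\OO$ or $\Z$ with $O(Q^6)$ elements $\nu$. So the inequalities of H\"older and Cauchy--Schwarz give
$$|S|^6\ll P^5\sum_\nu\Bigl|\sum_x\eta''(x)\theta_x(\nu)\Bigr|\ll P^5Q^3\Bigl(\sum_{x,x'}\Bigl|\sum_\nu\theta_x\bar\theta_{x'}(\nu)\Bigr|\Bigr)^{1/2},$$
where $|\eta''|\le1$. By periodicity, the inner sum is $O(P^2Q^3)$ unless $x$ and $x'$ lie above the same prime. Thus $S\ll PQ\cdot P^{-1/12}$, which suffices since $P\ge H_0$.
\end{proof}

Let $\Sigma$ be the set of primes of $K$ which divide $3N(x)$ for some $x\in X$. Let $G$ be the Galois group of the maximal pro-$3$ extension of $K$ unramified outside $\Sigma$. Put $W=K_\lambda/\OO_\lambda$. The action on $C_{N(x)}[3^\infty]\simeq W$ is given by a character $\rho_x=\rho_1\chi_{N(x)}$ of $G$. Here $\rho_1\equiv1\bmod3$ is the character of $C_1$, and $\chi_a$ is the cubic Kummer character of $a$, with a fixed choice of sign.

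For $\p\in\Sigma\setminus\{\lambda\}$, choose an inertia generator $\tau_\p$ with $\chi_a(\tau_\p)=\omega^{\ord_\p a}$, and a Frobenius $\sigma_\p$ in the same decomposition group. The maximal pro-$3$ Galois group of $K_\lambda$ has four generators $g_1,\dots,g_4$ and one relation $R_\lambda$, which lies in the Frattini subgroup. We take $g_1,g_2$ dual to $\chi_\omega,\chi_\lambda$.

By Kummer theory, $g_1$, $g_2$ and the $\tau_\p$ form a minimal set of generators of $G$. Write $G=F/\mathcal R$, where $F$ is the free pro-$3$ group on them. Lift $g_3$, $g_4$ and the $\sigma_\p$ to $F$, keeping the same names. The group $H^2(G,\F)$ consists of the families of local invariants on $\Sigma$ with sum zero \cite[\S\S8.3, 10.4]{NSW}. Dually, $\mathcal R$ is normally generated by the elements $R_\p=\sigma_\p\tau_\p\sigma_\p^{-1}\tau_\p^{-\mathrm N\p}$, and
\begin{equation}\label{global}
R_\lambda^{\pm1}\prod_\p R_\p\in\mathcal R^3[\mathcal R,F];
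\end{equation}
see also \cite[Chapter 11]{Ko}. All the $R_\p$ have the same exponent in \eqref{global}, because the $\tau_\p$ are normalised using the same $\omega$.

The Magnus expansion sends each generator $\gamma$ of $F$ to $1+Y_\gamma$ in the ring of non-commutative power series over $\Z_3$. For a word $\w$ in the generators and $g\in F$, let $\mu(\w;g)$ be the coefficient of $Y_\w$ in the expansion of $g$. In words we write $\p$ for $\tau_\p$.

A \emph{label} is a prime of $K$ dividing $N(x)$, regarded as a function of $x$. A split slot has two labels $(x_i)$ and $(\bar x_i)$, and an inert slot has one. The labels dividing $N_0$ are constant.

Consider cocycles $\phi:F\to W$ for $\rho_x$ which vanish on $\tau_\p$ for all $\p\nmid N(x)$. They correspond to vectors in $W^n$, indexed by $g_1$, $g_2$ and the labels. The Fox calculus gives
\begin{equation}\label{fox}
\phi(g)=\sum_{\w,\gamma}\mu(\w\gamma;g)\,\rho_x[\w]\,\phi(\gamma),\qquad\rho_x[\w]=\prod_{\gamma'\text{ in }\w}(\rho_x(\gamma')-1).
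\end{equation}
Only words in $g_1$, $g_2$ and the labels contribute.

We now define an $n\times n$ matrix $M(x)$ over $\OO_\lambda$. Its row at a label $\p$ is the linear form
\begin{align}\label{row}
M_\p(\phi)&=\phi(\sigma_\p)-\frac{\rho_x(\sigma_\p)-1}{\rho_x(\tau_\p)-1}\,\phi(\tau_\p)\\
&=\sum_{\w,\gamma}\mu(\w\gamma;\sigma_\p)\,\rho_x[\w]\Bigl(\phi(\gamma)-\frac{\rho_x(\gamma)-1}{\rho_x(\tau_\p)-1}\,\phi(\tau_\p)\Bigr).\nonumber
\end{align}
The two remaining rows come from $\lambda$. Elements congruent to $1$ modulo $9$ are cubes in $K_\lambda$, so the curves $C_{N(x)}$ are isomorphic over $K_\lambda$, compatibly with their identifications with $W$. The local cocycles whose classes satisfy the Selmer condition form an extension of $C_N(K_\lambda)\otimes\Q_3/\Z_3$ by the coboundaries. Under evaluation at $g_1,\dots,g_4$, they therefore form a divisible submodule of $W^4$ of corank two, independent of $x$. Fix two linear forms, independent modulo $\lambda$, which cut it out. Applying them to $\phi(g_1),\dots,\phi(g_4)$ gives the two rows.

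Identify a class $v\in\OO_S^\times/\OO_S^{\times3}$ with the vector in $\F^n$ of values of its Kummer character. Its coordinate at a label $\p$ is $v(\p)=\ord_\p v$. Since each $x_i$ is fixed modulo $9$, the action of conjugation on $\F^n$ does not depend on $x$.

\begin{prop}\label{matrix}
The preimage of $V_m$ in $\V$ consists of the reductions of the vectors $\tilde v\in\OO_\lambda^n$ with $M\tilde v\equiv0\bmod\lambda^m$. Up to a sign independent of $v$ and $w$,
\begin{equation}\label{ct}
\langle v,w\rangle_m=w^\flat\cdot(\lambda^{-m}M\tilde v)\bmod\lambda.
\end{equation}
Here the row vector $w^\flat$ depends only on the coordinates of $w$, and its entry at a label $\p$ is $w(\p)$.
\end{prop}

\begin{proof}
For a label $\p$, one computes that $\phi(R_\p)=(1-\rho_x(\tau_\p))M_\p(\phi)$. For $\p\nmid N(x)$ we have $\phi(R_\p)=0$. The Selmer condition at a label says that $\phi$ is locally a coboundary, which is equivalent to $M_\p(\phi)=0$. Thus the kernel of $M$ on $W^n$ is the module of Selmer cocycles. The coboundaries form a divisible submodule whose $\lambda$-torsion is $\langle N\rangle$. This gives the first assertion.

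Put $\phi=\tilde v/\lambda^{m+1}\in W^n$. Then $M\phi$ is killed by $\lambda$, so $\phi$ is a cocycle on $G$. Moreover, $\lambda\phi$ is a Selmer cocycle, and $\lambda^m\phi=v$. At each place $\nu\in S$, the local Selmer cocycles form a divisible module. So $\phi$ is the sum of such a cocycle and a character $\varepsilon_\nu$ with values in $W[\lambda]$.

By the definition of the Cassels--Tate pairing in the presence of a global lift \cite[I.6]{Mi}, we have $\langle v,w\rangle_m=\pm\sum_\nu\mathrm{inv}_\nu(\varepsilon_\nu\cup w)$. The rows of $M\phi$ at $\nu$ record the class of $\varepsilon_\nu$ modulo $L_\nu$. At a label $\p$ the invariant is, up to a universal sign,
$$\varepsilon_\p(\sigma_\p)w(\tau_\p)-\varepsilon_\p(\tau_\p)w(\sigma_\p)=w(\p)M_\p(\phi).$$
At $\lambda$, the local class of $w$ depends only on its coordinates. This proves \eqref{ct}.
\end{proof}

From now on we normalise the sign of $\langle\,,\rangle_m$ so that \eqref{ct} holds.

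\section{Equidistribution of the Cassels--Tate pairings}

Let $I$ be a bounded set of slots, and freeze the coordinates outside $I$. A function on $\prod_{i\in I}X_i$ is of \emph{lower order} if it is a function of $O(1)$ $\F$-valued functions, each independent of one of the variables.

The box norm of a complex function $\Phi$ is defined as follows: $\|\Phi\|^{2^{\#I}}$ is the mean, over pairs $x^0,x^1$, of $\prod_{\epsilon\in\{0,1\}^I}\Phi(x^\epsilon)$, with the factors conjugated when $|\epsilon|$ is odd. Repeated use of Cauchy--Schwarz gives
\begin{equation}\label{gcs}
\Bigl|\mathbb E\,\Phi\prod_{i\in I}\eta_i\Bigr|\le\|\Phi\|\qquad\text{if $|\eta_i|\le1$ and $\eta_i$ is independent of $x_i$.}
\end{equation}
A bounded function of lower order is a linear combination of $O(1)$ such products, with bounded coefficients. In this section, Magnus coefficients are taken modulo $3$.

\begin{lem}\label{rec}
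Let $\p_1,\dots,\p_d$ be labels, one from each slot of $I$, with $d\ge3$. Then
$$\mu(\p_1\cdots\p_{d-1};\sigma_{\p_d})-\mu(\p_2\cdots\p_d;\sigma_{\p_1})$$
is of lower order.
\end{lem}

\begin{proof}
Work in $\F[[F]]$, with augmentation ideal $\mathfrak m$. Let $J$ be the closed two-sided ideal generated by the $R_\p-1$. The map $R\mapsto R-1$ induces a homomorphism $\mathcal R/\mathcal R^3[\mathcal R,F]\to J/(\mathfrak mJ+J\mathfrak m)$. So \eqref{global} gives an identity
\begin{equation}\label{id}
\pm(R_\lambda-1)+\sum_\p(R_\p-1)=\sum_\p\sum_{(\w,\w')\ne(\emptyset,\emptyset)}\kappa(\p,\w,\w')\,Y_\w(R_\p-1)Y_{\w'}
\end{equation}
with coefficients $\kappa\in\F$ independent of $x$. We compare the coefficients of the word $\p_1\cdots\p_d$.

Every monomial of $R_\p-1$ contains $Y_\p$ and has degree at least two. The right side therefore contributes $O(1)$ products
$$\kappa(\p_l,\;\p_1\cdots\p_{i-1},\;\p_{j+1}\cdots\p_d)\;\mu(\p_i\cdots\p_j;R_{\p_l}),$$
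with $i\le l\le j$, $i<j$ and $(i,j)\ne(1,d)$. Each factor omits a variable.

Since $R_\lambda$ lies in the Frattini subgroup, $R_\lambda-1=\sum_{i=1}^4z_i(g_i-1)$ with $z_i\in\mathfrak m$. Its coefficient is thus also of lower order.

Finally, modulo monomials containing $Y_\p$ twice, $R_\p-1\equiv\sigma_\p Y_\p\sigma_\p^{-1}-Y_\p$. So $R_{\p_i}$ contributes
$$\mu(\p_1\cdots\p_{i-1};\sigma_{\p_i})\,\mu(\p_{i+1}\cdots\p_d;\sigma_{\p_i}^{-1}).$$
This is of lower order for $1<i<d$. For $i=d$ it is the first term in the statement. For $i=1$ it is $-\mu(\p_2\cdots\p_d;\sigma_{\p_1})$ plus terms of lower order, as one sees by expanding $\sigma_{\p_1}\sigma_{\p_1}^{-1}=1$.
\end{proof}

The matrix $M$ depends on choices, but the Selmer groups do not. We make the choices at random. Conjugate each pair $(\tau_\p,\sigma_\p)$ by an independent Haar-random element of $G$. Then take independent Haar-random lifts of the $\sigma_\p$ to $F$.

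Suppose that a slot $i_0\in I$ dominates the other members of $I$, and let $d\ge3$. Call a word \emph{multilinear} if it has length at most $d-1$, contains exactly one label from each slot of $I\setminus\{i_0\}$, and has no other letters except possibly $g_1$. Consider a function
\begin{equation}\label{g}
f'(x)=\sum_{\p\text{ in }i_0}\ \sum_{\w\text{ multilinear}}B_\p(\w)\,\mu(\w;\sigma_\p),\qquad B_\p(\w)\in\F.
\end{equation}
Regard $B_\p$ as a linear form on polynomials in non-commuting variables $y_\gamma$, vanishing on all other words. Let $*$ be the substitution $y_\q\mapsto-y_{\bar\q}$, $y_{g_1}\mapsto y_{g_1}$.

\begin{lem}\label{uniform}
Suppose that $B_\p(\Lambda)+B_{\bar\p}(\Lambda^*)\ne0$ for some label $\p$ in $i_0$ and some multilinear Lie monomial $\Lambda$ of degree $d-1$. Then the expectation of $\|\psi(f')\|^{2^{\#I}}$ over the random choices is $O(\exp(-\LL^4))$.
\end{lem}

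\begin{proof}
Fix $x^0,x^1$ in the slots of $I\setminus\{i_0\}$. We may assume that they lie above different rational primes in each slot, since the other pairs form a proportion $O(H_0^{-1/2})$. Let $\Sigma'$ consist of $\lambda$ and the primes of $K$ above these rational primes, and condition on the inertia generators at $\Sigma'$. Let $F'\to G'$ be the quotient of $F\to G$ obtained by killing $\tau_\q$ for $\q\notin\Sigma'$.

Define a homomorphism $\varrho$ from $F'$ to the units of $\F\langle y_\gamma\rangle/(\text{degree}\ge d)$ by
$$\tau_{\q(x^0)}\mapsto1+y_\q,\qquad\tau_{\q(x^1)}\mapsto1-y_\q,\qquad g_1\mapsto1+y_{g_1},\qquad g_2\mapsto1.$$
The alternating sum of $f'$ over the cube spanned by $x^0,x^1$ is $\sum_\p B_\p(\varrho(\sigma_\p))$.

For $g\in G'$, let $\Phi_\p(g)$ be the mean of $\psi(B_\p(\varrho(\tilde g)))$ over all lifts $\tilde g\in F'$ of all conjugates of $g$. The group $\mathcal R$ maps onto the kernel of $F'\to G'$. So, for the primes in slot $i_0$, the images of the $\sigma_\p$ in $F'$ are independent random lifts of random conjugates of Frobenius. The expected contribution of $(x^0,x^1)$ is therefore
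\begin{equation}\label{mean}
\Bigl|\mathbb E_{x_{i_0}}\prod_{\p\text{ in }i_0}\Phi_\p(\mathrm{Frob}_\p)\Bigr|^2+O(H_0^{-1/2}).
\end{equation}

The class functions $\Phi_\p$ factor through the quotient $\Gamma$ of $G'$ by the $d$-th term of its Zassenhaus filtration. This group has bounded order, and the corresponding field satisfies the hypotheses of Lemma \ref{cheb}.

Let $z$ be the iterated commutator modelled on $\Lambda$, formed from $g_1$ and the $\tau_{\q(x^0)}$. It is central in $\Gamma$, and $\varrho(z)=1+\Lambda$. Let $c$ denote complex conjugation. Modulo the Frattini subgroup, $c\tau_\q c^{-1}\equiv\tau_{\bar\q}^{-1}$, and $cg_1c^{-1}$ has $g_1$-exponent $1$ because $\Q(\mu_9)/\Q$ is abelian. Any other components of $cg_1c^{-1}$ produce only words which are not multilinear. Hence
$$\Phi_\p(gz)=\psi(B_\p(\Lambda))\,\Phi_\p(g),\qquad\Phi_{\bar\p}(g\,czc^{-1})=\psi(B_{\bar\p}(\Lambda^*))\,\Phi_{\bar\p}(g).$$

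If $i_0$ is split, then $\mathrm{Frob}_{\bar\p}=c\,\mathrm{Frob}_\p\,c^{-1}$. If $i_0$ is inert, then $\mathrm{Frob}_\p=\varphi^2$, where $\varphi$ is the Frobenius over $\Q$, and replacing $\varphi$ by $z\varphi$ multiplies $\varphi^2$ by $z\,czc^{-1}$. In both cases, translation by $z$ preserves the congruence condition modulo $9$ and multiplies the product in \eqref{mean} by a non-trivial cube root of unity. So this product has mean zero over the allowed Frobenius elements, and Lemma \ref{cheb} completes the proof.
\end{proof}

For bounded $d$ there are $\LL^{O(1)}$ functions \eqref{g}. We may therefore fix the choices so that $\|\psi(f')\|$ is negligible whenever Lemma \ref{uniform} applies.

A \emph{cell of level $m$} is a fibre of $x\mapsto M(x)\bmod\lambda^m$. On a cell, the matrix $A$ and the spaces $V_1^\pm,\dots,V_m^\pm$ are constant. The linear forms on the space of pairings satisfying \eqref{sym} correspond to the tensors $\xi\in V_m\otimes V_m$ with the same symmetries.

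An element of $V_1$ gives a function $\p\mapsto v(\p)$ on the labels of the slots, well defined up to a constant. So $\xi$ can be evaluated on pairs of differences of labels. Put $d=m+2$. We call $\xi$ \emph{visible} if there are labels $\p_1,\dots,\p_d$ in distinct slots, one of which dominates the others, such that
$$\xi(\p_1-\p_2,\ \p_{d-1}-\p_d)\ne0.$$

\begin{prop}\label{equi}
Let $\mathcal C$ be a cell of level $m$, and let $\xi$ be visible. Then the mean over $X$ of $1_{\mathcal C}\cdot\psi(\xi(\langle\,,\rangle_m))$ is negligible.
\end{prop}

\begin{proof}
Lift $\xi$ to $\V\otimes\V$, keeping its symmetries, so that $\xi(\p,\q)$ is defined for labels. Fix $x_0\in\mathcal C$. On $\mathcal C$, put $D=\lambda^{-m}(M(x)-M(x_0))\bmod\lambda$. By \eqref{ct}, the value of $\xi$ on the pairing is a constant plus a linear form in $D$. Up to a common sign, the coefficient of $D_{\p\q}$ in this form is $\xi(\p,\q)$.

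The function in the statement is thus a constant times an average of functions $\Xi(M(x)-M(x_0))$. Here $\Xi$ runs over the additive characters of matrices modulo $\lambda^{m+1}$ which extend the given character of $D$. It suffices to bound the mean of $\Xi(M(x))$.

Let $I$ be the set of the $d$ slots in the definition of visibility, and freeze the other variables. A term of \eqref{row} is divisible by $\lambda^{|\w|}$, and it depends only on the slots occurring in $\w$, $\gamma$ and $\p$. The same holds, without $\p$, for the rows at $\lambda$. Modulo $\lambda^{m+1}$, a term can therefore involve all of $I$ only if $\w\gamma\p$ consists of one label from each slot of $I$. For these labels $\rho_x(\tau_\q)=\omega$. Hence $\Xi(M(x))=\psi(\pm f)\prod_i\eta_i$, with $\eta_i$ as in \eqref{gcs} and
$$f=\sum_{\q_1,\dots,\q_d}\bigl(\xi(\q_d,\q_{d-1})-\xi(\q_d,\q_d)\bigr)\,\mu(\q_1\cdots\q_{d-1};\sigma_{\q_d}).$$
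The sum is over all sequences with one label from each slot of $I$, in any order.

Use Lemma \ref{rec} to rotate each sequence until its last label lies in the dominating slot $i_0$. Up to lower order, $f$ becomes a function $f'$ of the form \eqref{g}, with $B_\p(\w)=B(\w\p)$ and
$$B(\q_1\cdots\q_d)=\sum_{i\bmod d}\bigl(\xi(\q_{i+1},\q_i)-\xi(\q_i,\q_i)\bigr).$$
It remains to check the hypothesis of Lemma \ref{uniform}. Write $y_i=y_{\p_i}$. We claim that
\begin{equation}\label{tree}
B\bigl([\cdots[[y_1,y_2],y_3],\dots,y_{d-1}]\,y_d\bigr)=-2\,\xi(\p_1-\p_2,\ \p_{d-1}-\p_d).
\end{equation}

Expand the bracket by placing each of $y_2,\dots,y_{d-1}$ on the right, with sign $+$, or on the left, with sign $-$. The terms $\xi(\p_i,\p_i)$ cancel. Count $y_1$ and $y_d$ as lying on both sides. Then $y_a$ and $y_b$, with $a<b$, are neighbours in the cyclic word exactly when they lie on one side and all letters of intermediate index lie on the other.

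These contributions cancel unless the condition fixes the side of every one of $y_2,\dots,y_{d-1}$. That happens only when $a\le2$ and $b\ge d-1$. In that case the right side contributes $(-1)^{b-a-1}\xi(\p_b,\p_a)$, and the left side contributes $(-1)^{m+b-a-1}\xi(\p_a,\p_b)$. These are equal by \eqref{sym}. Summing gives \eqref{tree}; for $d=3$ we use $\xi(\p_2,\p_2)=0$.

The form $B$ is cyclically invariant, so $B([u,u']u'')=B(u[u',u''])$. We can therefore rewrite the left side of \eqref{tree} as $\pm B(\Lambda y_\p)$, where $\p$ is the $\p_i$ lying in $i_0$ and $\Lambda$ is a Lie monomial in the other $y_i$. Thus $B_\p(\Lambda)\ne0$. By \eqref{sym},
$$B_{\bar\p}(\Lambda^*)=(-1)^{d-1}(-1)^{m-1}B_\p(\Lambda)=B_\p(\Lambda).$$
So Lemma \ref{uniform} applies, and \eqref{gcs} finishes the proof.
\end{proof}

There are only $3^{O(\LL^2)}$ cells and tensors. Fourier inversion thus has the following consequence.
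\begin{equation}\label{U}
\parbox{0.85\textwidth}{On the cells for which every non-zero $\xi$ is visible, $\langle\,,\rangle_m$ is uniformly distributed, given the cell, among the pairings satisfying \eqref{sym}. The total error, as a proportion of $X$, is $o(1)$.}
\end{equation}

The class of $\omega$ vanishes on all labels, so it needs a separate argument.

\begin{lem}\label{omega}
Suppose that $N_0=1$ and $k\ge2$, that all slots are split with $p_i\equiv1\bmod9$, and that of any two slots one dominates the other. Fix an injective value of $A$. Then $V_1=\langle\omega,w\rangle$ has dimension two, and $\langle\omega,w\rangle_1$ is uniformly distributed on the points with this value of $A$, up to a negligible proportion of $X$.
\end{lem}

\begin{proof}
Here $A_3=0$, so the description of $V_1$ follows from Lemma \ref{first}. The function $w$ on labels is non-zero and satisfies $w(\bar\p)=-w(\p)$. So there are labels $\p_0$ and $\q_0$ with $w(\p_0)\ne w(\q_0)$, where the slot of $\p_0$ dominates that of $\q_0$. Let $I$ consist of these two slots. Below, $\p$ and $\q$ run over their respective labels.

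The vector of $\omega$ is the basis vector at $g_1$. By \eqref{row} and \eqref{ct}, up to sign and terms omitting a variable, $\langle\omega,w\rangle_1$ equals
$$\sum_{\p,\q}\bigl(w(\p)\,\mu(\q g_1;\sigma_\p)+w(\q)\,\mu(\p g_1;\sigma_\q)\bigr).$$
Since $\omega$ is a local cube at every label, $\mu(g_1;\sigma_\p)=\mu(g_1;\sigma_\q)=0$. So the word $\q g_1\p$ has coefficient zero on the right of \eqref{id}. On the left, $R_\p$ contributes $\mu(\q g_1;\sigma_\p)$, and $R_\q$ contributes $\mu(g_1\p;\sigma_\q^{-1})=\mu(\p g_1;\sigma_\q)$. As before, $R_\lambda$ contributes a term of lower order. Thus the sum above is $\sum(w(\p)-w(\q))\,\mu(\q g_1;\sigma_\p)$, up to lower order.

Expand the indicator function of the value of $A$ into characters $\Theta$. By \eqref{link}, the factor of $\Theta$ involving both slots is, up to a constant, $\psi$ of a linear combination of the $\mu(\q;\sigma_\p)$. We obtain a function of the form \eqref{g} with $d=3$. For $\Lambda=[y_{\q_0},y_{g_1}]$ we have
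$$B_{\p_0}(\Lambda)+B_{\bar\p_0}(\Lambda^*)=\pm2\bigl(w(\p_0)-w(\q_0)\bigr)\ne0.$$
Lemma \ref{uniform} and \eqref{gcs} now give the result.
\end{proof}

\section{The $3$-adic valuation of the algebraic part of central $L$-values}

We compare $(a_m,b_m)$ with the following \emph{random model}. The pair $(a_1,b_1)$ gives the dimensions of the kernel and cokernel of a uniformly random map $\F^{k-1}\to\F^{s+t}$. Each $V_{m+1}$ is the kernel of a uniformly random pairing on $V_m$ satisfying \eqref{sym}. We show in Appendix \ref{appA} that, in this model, the number $e$ defined by \eqref{esum} has generating function $Z_{\alpha,\beta}$.

Since $a_m+b_m$ is even, $e=j$ forces $V_{2j+2}=0$. So the event $e=j$ is decided by $A$ and the pairings of level $m\le2j+1$.

\subsection*{A fixed number of prime factors}
Fix $r$ and $s$. By Landau's theorem and its version for progressions, the number of $N\le H$ under consideration is asymptotic to a positive multiple of $H\LL^{k-1}/\log H$. Discard those $N$ which are not square-free, or have a prime factor below $2H_0$, or have two prime factors with $|\log\log p-\log\log p'|\le2\sqrt\LL$. Summing over the largest prime factor first, we see that there are $O(H\LL^{k-3/2}/\log H)$ of them. Also discard those with $N>H(1+\LL^{-2})^{-k}$.

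Thus almost all $N$ are covered by boxes with $N_0=1$ in which, of any two slots, one dominates the other. Each $N$ so covered arises from $2^s$ points.

Take together the boxes with given intervals and types. On their union, the row $A_3$, when present, is asymptotically uniform subject to $A_3(N)=0$. On each box, the other rows are asymptotically uniform by Lemma \ref{symbols}. So $A$ is distributed as in the random model.

Call $A$ \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item[(a)] $t=1$ and $A_3=0$.
\item[(b)] For some split $p$, the column $p$ vanishes and the row $A_p$ is a multiple of $A_3$ (is zero, if $t=0$).
\end{enumerate}
For $k\ge2$, the probability of this is at most
\begin{equation}\label{exc}
3^{1-k}+s\cdot3^{-s-t}\cdot3^{t+2-k}\le6\cdot3^{-k}.
\end{equation}

\begin{lem}\label{visible}
If $A$ is not exceptional and $m\le k-2$, then every non-zero $\xi$ is visible.
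\end{lem}

\begin{proof}
As (a) fails, $V_1$ embeds in the space of functions on labels modulo constants. For a label $\p$ in slot $i$, put $u_i=(\p+\bar\p)/2$ and $u_i'=(\p-\bar\p)/2$. The labels of the slot are then $u_i\pm u_i'$. Put
$$\Delta(i,j,l)=\xi(u_i-u_j,\,u_j-u_l).$$
For odd $m$, the function $\Delta$ is alternating, and $\xi$ is determined by $\Delta$ and the values $\xi(u_i',u_j')$ with $i\ne j$.

Suppose that $\xi$ is not visible. If $m=1$, varying the signs in the three labels gives $\Delta=0$ and $\xi(u_i',u_j')=0$. So $\xi=0$.

If $m\ge2$, then $k\ge4$. Varying the signs in four labels gives, for distinct $i,j,l,l'$,
$$\xi(u_i-u_j,\,u_l-u_{l'})=\xi(u_i-u_j,\,u_l')=\xi(u_i',u_j')=0.$$
For odd $m$, the first equation shows that $\Delta$ is unchanged when one index is replaced by a fourth. Hence
$$\Delta(i,j,l)=\Delta(i,j,l')=\Delta(i,l,l')=\Delta(i,l,j)=-\Delta(i,j,l),$$
and again $\xi=0$.

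For even $m$, the tensor $\xi$ pairs the $u_i$ with the $u_i'$. The element $\xi(\,\cdot\,,u_i')$ of $V_1^+$ is constant away from slot $i$, so it equals $p_i^{c_i}$ for some $c_i\in\F$. Here $c_i=0$ for inert slots. If $\xi\ne0$, some $c_i$ is non-zero, and the column $p_i$ of $A$ vanishes. If some $c_l$ is zero, then $\xi(u_i-u_l,\,\cdot\,)$ is a non-zero element of $V_1^-$ supported on slot $i$. Otherwise $A=0$. In either case (b) holds by Lemma \ref{first}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m1}]
By \eqref{esum}, $e(N)=0$ if and only if $A$ has maximal rank and $\langle\,,\rangle_1$ is non-degenerate. The first event has probability $(q)_\alpha/(q)_{2h}$. When it occurs, $V_1$ is a single eigenspace of dimension $2h$. If $h=0$, we are done.

Otherwise $k\ge3$. A matrix of maximal rank cannot satisfy (b), and it can satisfy (a) only if $r=0$. So the alternating form $\langle\,,\rangle_1$ is uniformly distributed, by Lemma \ref{omega} in case (a) and by Lemma \ref{visible} and \eqref{U} otherwise. It is therefore non-degenerate with probability $\prod_{i=1}^h(1-q^{2i-1})=(q)_{2h}/(q^2)_h$. Finally, $(q)_\alpha/(q^2)_h\ge(q)_\infty>0.56$.
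\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
We have $2j+1\le k-2$. Apply Lemma \ref{visible} and \eqref{U} successively for $m=1,\dots,2j+1$. Given a non-exceptional $A$, the probability of $e(N)=j$ is then asymptotically the same as in the random model. The estimate follows from \eqref{exc}. If $s=0$ and $r$ is odd, no matrix is exceptional. Lastly, \eqref{Z} gives $\delta_j(r,s)>0.56\cdot3^{-j}$, which exceeds $6\cdot3^{-k}$.
\end{proof}

\subsection*{Natural densities}

\begin{proof}[Proof of Theorem \ref{m3}]
Let $\mathcal F$ be the set of cube-free integers prime to $3$, or the subset of products of split primes. Put $\theta=1$ or $1/2$ accordingly. By the Selberg--Delange method, $\mathcal F$ has $\sim cH(\log H)^{\theta-1}$ members up to $H$, and a positive proportion of them lie in $\mathcal N$.

Let $\mathcal P$ be a set of primes up to $H$ which are allowed in $\mathcal F$, and let $0\le z\le2$. By \cite[Theorem 01]{HT}, the mean of $z^{\#\{p\in\mathcal P:\,p\mid N\}}$ over $\mathcal F\cap[1,H]$ is
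\begin{equation}\label{ht}
\ll\exp\Bigl((z-1)\sum_{p\in\mathcal P}1/p\Bigr).
\end{equation}
The $N$ divisible by a product $pp'$ of primes from the same interval form a proportion
$$\ll\sum_{p>H_0}\frac1{p\log p}+(\log H)^{-1/2}=o(1);$$
the second term accounts for $p>H^{1/4}$. So do the $N$ with $N>H(1+\LL^{-2})^{-2\LL}$.

Call a slot \emph{medium} if $2\sqrt\LL\le\log\log H_i\le\LL-2\sqrt\LL$. By \eqref{ht}, almost all $N\in\mathcal F\cap\mathcal N$ are covered by boxes with the following properties.
\begin{itemize}
\item At most $10\sqrt\LL$ prime factors of $N$ lie outside the medium slots.
\item There are at least $\LL/3$ split medium slots and, if $\theta=1$, at least $\LL/3$ inert ones.
\item Some slot has $p_i\not\equiv\pm1\bmod9$.
\item There is a \emph{top} slot, with $\log\log H_i\ge\LL-\sqrt\LL$. It dominates all medium slots.
\end{itemize}
For given $N_0$, intervals and types, every $N$ arises from the same number of points. So it suffices to treat one such box, uniformly.

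If $t=1$, the row $A_3$ is constant on the box and non-zero; let $U$ be its kernel. If $t=0$, let $U=\F^k/\langle N\rangle$. Then $a_1$ and $b_1$ are the dimensions of the kernel and cokernel of $A:U\to\F^s$.

Let $\mathcal J$ consist of the primes outside the medium slots, together with one medium slot. Let $U_1$ be the intersection of $U$ with the span of $\mathcal J$. Write $A$ in blocks $A_{ab}$, where the first rows are those in $\mathcal J$ and the first columns span $U_1$. By Lemma \ref{symbols}, the symbols involving a medium slot are uniform and independent of the remaining symbols, with error $O(\exp(-\LL^3/2))$. Hence, with the same error, $A_{12}$, $A_{21}$ and $A_{22}$ are uniform and independent of each other and of $A_{11}$.

Apart from an event of probability $3^{-\LL/3+O(\sqrt\LL)}$, the block $A_{12}$ is surjective and $A_{21}$ is injective. Use $A_{12}$ to clear $A_{11}$ by column operations. This leaves the other blocks uniform, so $A_{21}$ is still injective with the same probability. The kernel and cokernel of $A$ are then those of the uniformly random map $\ker A_{12}\to\operatorname{coker}A_{21}$ induced by $A_{22}$. So $(a_1,b_1)$ is distributed as in the random model, with the given $h$ and with $\beta\to\infty$.

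Now let the medium slot in $\mathcal J$ vary. By Lemma \ref{first}, injectivity of the original block $A_{21}$ and surjectivity of $A_{12}$ give the following with probability $1-o(1)$:
\begin{quote}
no non-zero element of $V_1$ is constant on the labels of all but one of the medium slots.
\end{quote}
Indeed, it suffices to check this on $V_1^\pm$. Such an element of $V_1^+$ lies in $U_1$, and such an element of $V_1^-$ gives a relation among the rows in $\mathcal J$.

Assume this property, and let $\xi\ne0$ be a tensor of level $m$. Let $\p_d$ be a label of the top slot. The differences $\p-\p_d$, with $\p$ medium, separate the elements of $V_1$. So there is a medium $\p_{d-1}$ for which $v=\xi(\,\cdot\,,\p_{d-1}-\p_d)$ is non-zero. The function $v$ is not constant on the medium labels outside the slot of $\p_{d-1}$. If $d\ge4$, choose $\p_1$ and $\p_2$ in two further medium slots with $v(\p_1)\ne v(\p_2)$. If $d=3$, choose $\p_1$ in one further medium slot with $v(\p_1)\ne v(\p_2)$. Choosing the remaining labels in other medium slots shows that $\xi$ is visible.

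By \eqref{U}, the pairings of any bounded level follow the random model. The density of $e(N)=j$ is therefore the coefficient of $T^j$ in the limit of $Z_{\alpha,\beta}$ as $\beta\to\infty$. In case (2) we have $h=1$, which gives the stated series. In case (1) we have $h\to\infty$, and the limit is
$$\prod_{i\ge1}\frac{1-q^{2i-1}}{1-q^{2i-1}T},$$
whose coefficients are given by Euler's identity. The convergence is locally uniform on $|T|<3$, and $Z_{\alpha,\beta}(1)=1$. So the densities sum to $1$.
\end{proof}

\appendix

\section{Random matrix computations}\label{appA}

\begin{prop}
In the random model, $e$ is finite almost surely and $\mathbb E\,T^e=Z_{\alpha,\beta}(T)$.
\end{prop}

\begin{proof}
Take independent Haar-random matrices over $\Z_3$: alternating matrices $B_1$ and $B_2$ of sizes $\alpha$ and $\beta$, and an $\alpha\times\beta$ matrix $B_0$. Put
$$\mathcal H=\begin{pmatrix}\lambda B_1&B_0\\B_0^{\mathsf t}&\lambda B_2\end{pmatrix},\qquad
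\mathcal A=\begin{pmatrix}B_1&B_0\\-B_0^{\mathsf t}&3B_2\end{pmatrix}.$$
Modulo $\lambda$, the matrix $\mathcal H$ is a uniform pairing between spaces of dimensions $\alpha$ and $\beta$. Its kernel gives $(a_1,b_1)$, up to order.

Split off a maximal unimodular part by changes of basis within the two blocks. The Schur complement is the remaining submatrix of $\mathcal H$ plus independent terms of the same shape. So it is Haar-random among the matrices of that shape which are divisible by $\lambda$. After division by $\lambda$, it has alternating diagonal blocks over $\Z_3$ and off-diagonal blocks in $\lambda\Z_3$. Its reduction is thus a pair of uniform alternating forms. The same step applied again restores the shape of $\mathcal H$, up to sign.

Continuing in this way realises the random model, with $\sum(a_m+b_m)=\ord_\lambda\det\mathcal H$. Since $\det\mathcal H=\pm\lambda^{2h}\Pf(\mathcal A)^2$, we obtain $e=\ord_3\Pf(\mathcal A)$. This is finite almost surely.

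Write $E_{\alpha,\beta}=\mathbb E\,T^e$. For $\beta\ge1$, the last row of $\mathcal A$ is $(b,3b')$, with $b$ and $b'$ uniform of lengths $\alpha$ and $\beta-1$. There are three cases.
\begin{itemize}
\item If $b\not\equiv0\bmod3$, pivoting on a unit entry leaves a random matrix of sizes $(\alpha-1,\beta-1)$.
\item If $b\equiv0$ and $b'\not\equiv0$, divide the last row and column by $3$ and pivot. This gives a factor $T$ and sizes $(\alpha,\beta-2)$.
\item If $b\equiv b'\equiv0$, the same division gives a factor $T$ and the original distribution.
\end{itemize}
Therefore
$$(1-q^{\alpha+\beta-1}T)\,E_{\alpha,\beta}=(1-q^\alpha)\,E_{\alpha-1,\beta-1}+q^\alpha(1-q^{\beta-1})\,T\,E_{\alpha,\beta-2}.$$
Similarly, $(1-q^{\alpha-1}T)E_{\alpha,0}=(1-q^{\alpha-1})E_{\alpha-2,0}$, which gives $E_{\alpha,0}=Z_{\alpha,0}$.

Let $c_n$ be the coefficient of $T^n$ in $Z_{\alpha,\beta}\prod_{i\le\beta+h}(1-q^{2i-1}T)$. Substitute \eqref{Z} in the right side of the recursion and clear denominators. The two terms contribute
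$$c_n\,\frac{1-q^{\beta-2n}}{1-q^\beta}\qquad\text{and}\qquad c_n\,\frac{q^{\beta-2n}(1-q^{2n})}{1-q^\beta}$$
to the coefficient of $T^n$. Their sum is $c_n$, so $E_{\alpha,\beta}=Z_{\alpha,\beta}$ by induction on $\beta$.
\end{proof}

\section{Numerical values}

Theorem \ref{m1} gives the following proportions of $N$ with $e(N)=0$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(r,s)&(1,1),(2,0),(3,0)&(1,2),(2,1)&(0,3)&(1,3),(2,2)&(3,1),(4,0)\\\hline
&\frac23&\frac{16}{27}&\frac{4160}{6561}&\frac{416}{729}&\frac{52}{81}
\end{array}$$
The first densities in Theorem \ref{m3} are as follows, to four decimal places.
$$\begin{array}{l|ccc}
&j=0&j=1&j=2\\\hline
\text{all }N&0.6390&0.2396&0.0809\\
\text{products of split primes}&0.6301&0.2452&0.0831
\end{array}$$

\end{document}
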